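\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introq}[introthm]{Question}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oct}{\mathbb{O}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
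\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Eis}{\operatorname{Eis}}

\begin{document}
\title{Large eigenfunctions on trialitarian hyperbolic $7$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a closed arithmetic hyperbolic $7$-manifold defined by a trialitarian form of $\Spin_8$. Such a group has no rational Cartan involution, so the theorem of Brumley and Marshall on the growth of sup norms does not apply to it. We prove that if the Allen invariant of the group is trivial, then $Y$ carries $\mathrm{L}^2$-normalized Laplace eigenfunctions of eigenvalue $\lambda^2$ and sup norm $\gg\lambda^2$, where the frequencies $\lambda$ have bounded gaps. The universal upper bound is $\lambda^3$. No congruence condition is needed. The proof uses a theta correspondence inside $\mathbf{E}_7$ between $Y$ and $\SL_2$ over a field with one complex place. We also show that the lift from $\mathbf{PGL}_2$ to the trialitarian group is non-zero for every cuspidal representation of the appropriate archimedean type.
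\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $Y$ be a closed Riemannian manifold of dimension $d$, and let $\phi$ satisfy $\Delta\phi+\lambda^2\phi=0$ and $\|\phi\|_2=1$. We call $\lambda\geq0$ the \emph{frequency} of $\phi$. The local Weyl law gives $\|\phi\|_\infty\ll(1+\lambda)^{(d-1)/2}$ \cite{Hor68}. In negative curvature, most eigenfunctions are expected to be of size $O(\lambda^\varepsilon)$, and a sequence whose sup norms grow like a power of $\lambda$ is called \emph{exceptional}. This paper constructs exceptional sequences on arithmetic hyperbolic manifolds that come from triality.

\subsection{Motivation from \texorpdfstring{\cite{BM20}}{[BM20]}}

A basic problem is to decide which locally symmetric spaces carry exceptional sequences. The following results are the closest to ours.
\begin{itemize}
\item Rudnick and Sarnak \cite{RS94} found the first examples, with $\|\phi\|_\infty\gg\lambda^{1/2}$, on certain arithmetic hyperbolic $3$-manifolds. Mili\'cevi\'c \cite{Mil11} obtained power growth on the $3$-manifolds of Maclachlan--Reid type.
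\item For hyperbolic $d$-manifolds defined by quadratic forms, Donnelly \cite{Don07} obtained the exponent $(d-4)/2$. For odd $d$, Brumley and Marshall \cite{BM23} improved it to $(d-2)/2$, up to a power of $\log\lambda$.
\item Let $\bG$ be an anisotropic semisimple group over a totally real field $F$. Suppose that it is compact at all real places but one, where it is non-compact, almost simple and not split. Brumley and Marshall \cite[Theorem 1.1]{BM20} prove power growth on the associated congruence manifolds, with an ineffective exponent, \emph{provided that a Cartan involution at that place is defined over $F$}.
\end{itemize}
Brumley and Marshall ask whether the last hypothesis is automatic, and they expect that their hypotheses can be relaxed \cite[\S1]{BM20}.

In dimension $7$ there is a family of arithmetic hyperbolic manifolds coming from groups of type ${}^3\mathrm{D}_4$ and ${}^6\mathrm{D}_4$, called \emph{trialitarian} (see \cite{BBKS}). They behave differently from the manifolds defined by quadratic forms. For instance, the congruence ones have vanishing first Betti number \cite{BC13}. Their groups never have a rational Cartan involution (Lemma \ref{lem:nocartan}), so none of the results above answers the following case of the problem.

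\begin{introq}\label{q:main}
Do trialitarian hyperbolic $7$-manifolds carry exceptional sequences?
\end{introq}

A trialitarian manifold determines a totally real field $F$, a cubic extension $E/F$ with exactly one complex place, and a class in the Brauer group of $E$, the \emph{Allen invariant}. For each such extension $E/F$ there is exactly one commensurability class with trivial Allen invariant (Proposition \ref{prop:allen}). We say that its members are \emph{of type $E/F$}. For example, every complex cubic field gives such a class. Our main result answers Question \ref{q:main} for all these manifolds.

\begin{introthm}\label{thm:B}
(Theorem \ref{thm:main}) Let $Y$ be a trialitarian hyperbolic $7$-manifold with trivial Allen invariant, congruence or not. There are constants $c,Q>0$ such that, for every large $R$, some eigenfunction $\phi$ on $Y$ of frequency $\lambda\in[R,R+Q]$ satisfies
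\[\|\phi\|_\infty\geq c\,\lambda^{2}\,\|\phi\|_2.\]
These large values are attained on a fixed finite subset of $Y$.
\end{introthm}

\begin{rmk}
The manifolds with non-trivial Allen invariant are not covered, and Question \ref{q:main} remains open for them. We also do not claim that the functions $\phi$ are Hecke eigenfunctions.
\end{rmk}

\subsection{Strategy towards Theorem \ref{thm:B}}

We follow the counting scheme of Rudnick and Sarnak. One looks for a finite sum of point evaluations which vanishes on most eigenspaces. The local Weyl law then forces it to be large on the remaining ones. In \cite{RS94,BM23} the vanishing comes from the theta series of a quadratic form. A trialitarian group has no $8$-dimensional representation over $F$, and we use instead the singular modular form of weight $4$ on the exceptional tube domain, discovered by Kim \cite{Kim93}. Table \ref{tab:compare} compares the two settings.

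\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & quadratic forms & triality\\ \hline
theta kernel & Siegel's theta series & weight $4$ form on $\mathbf{E}_7$\\ \hline
stabilizer of a special point & $\Spin_7$ & $\mathbf{G}_2$\\ \hline
second group & $\SL_2$ over $F$ & $\SL_2$ over $E$\\ \hline
eigenvalue transferred to & $\hyp^2$ & $\hyp^3$\\ \hline
exponent of $\lambda$ & $5/2$ & $2$\\ \hline
\end{tabular}
\caption{Two families of hyperbolic $7$-manifolds}
\label{tab:compare}
\end{table}

For a congruence subgroup $\Gamma'\subseteq\SL_2(E)$, let $\mathrm{S}_t(\Gamma')$ be the space of cusp forms which are holomorphic of weight $4$ at the real places and have Laplace eigenvalue $1+t^2$ at the complex place (Definition \ref{def:cusp}).

\begin{introthm}\label{thm:C}
(Theorem \ref{thm:distinction}) Let $Y$ be of type $E/F$. There are points $x_1,\dots,x_h\in Y$, with $h\geq1$, and a congruence subgroup $\Gamma'\subseteq\SL_2(E)$ with the following property. If an eigenfunction $\phi$ on $Y$ of eigenvalue $9+t^2>0$ satisfies $\sum_i\phi(x_i)\neq0$, then $\mathrm{S}_t(\Gamma')\neq0$.
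\end{introthm}

In a window of bounded length around $R$, only $O(R^2)$ values of $t$ have $\mathrm{S}_t(\Gamma')\neq0$, whereas the local Weyl law on $Y$ has density $R^6$. The exponent in Theorem \ref{thm:B} is $(6-2)/2$.

\begin{rmk}
For totally real cubic rings, Kim's form was pulled back to Hilbert modular forms by Elkies and Gross \cite{EG01}. The corresponding compact forms of $\Spin_8$ are studied by Pollack \cite{Pol23}. The local relation between the spectrum of $\mathbf{G}_2\backslash\Spin_8$ and $\SL_2^3$ appears in the work of Gan and Gomez \cite{GG14} on the conjectures of Sakellaridis and Venkatesh.
\end{rmk}

\subsection{The lift in the opposite direction}

Theorem \ref{thm:C} has a converse at the level of the commensurability class.

\begin{introthm}\label{thm:D}
(Theorem \ref{thm:converse}) Let $\pi$ be a cuspidal automorphic representation of $\mathbf{PGL}_2(\A_E)$. Assume that it is a discrete series of weight $4$ at each real place, and spherical with Laplace eigenvalue $1+t^2$ at the complex place. Then $9+t^2$ is a Laplace eigenvalue of some congruence manifold of type $E/F$.
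\end{introthm}

To show that the lift of $\pi$ is non-zero, we combine a see-saw with a Siegel--Weil formula and arrive at an absolutely convergent Euler product. This technique is used by Shan \cite{Sha25} for $\mathbf{F}_4\times\mathbf{PGL}_2$. In our case the Euler product is the Asai cube L-function of $\pi$ at $3/2$.

The groups are constructed in \S\ref{sec:groups} and the theta kernel in \S\ref{sec:kernel}. We prove Theorem \ref{thm:C} in \S\ref{sec:distinction}, Theorem \ref{thm:B} in \S\ref{sec:main} and Theorem \ref{thm:D} in \S\ref{sec:converse}. The last section is not needed for Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries on exceptional groups}\label{sec:groups}

We fix a totally real field $F$ with adele ring $\A$, and a cubic extension $E/F$ with exactly one complex place $w_0$. Let $v_0$ be the place of $F$ below $w_0$, and $w_1$ the real place of $E$ above $v_0$. Components at $w_0$ carry the subscript $0$. We put $n=[E:\Q]$ and $\ee(u)=e^{2\pi iu}$.

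\subsection{An Albert algebra containing \texorpdfstring{$E$}{E}}

Let $\oct$ be the octonion $F$-algebra whose norm is totally definite. Choose a basis of $E/F$ which is orthogonal for the form $\tr_{E/F}(xy)$, and let $b$ be its Gram matrix. The space
\[J=\{X\in\mathrm{M}_3(\oct): bX\text{ is Hermitian}\},\qquad X\circ X'=\tfrac12(XX'+X'X),\]
is an Albert algebra \cite[\S37]{KMRT}. We write $\mathrm{N}$ for its cubic norm and $(X,X')=\operatorname{Tr}(X\circ X')$ for its trace form. Put $J_0=J\cap\mathrm{M}_3(F)$. The regular representation makes $E$ a subalgebra of $J_0$, and $(x,x')=\tr_{E/F}(xx')$ on $E$. Let $\pr:J\to E$ be the orthogonal projection.

For a real place $v$ of $F$, let $\Omega_v$ be the set of $X\in J_v$ such that $bX$ is positive definite. It is a self-dual convex cone. On $J\otimes_\Q\R=\prod_vJ_v$, the symbol $(\,,\,)$ denotes the sum of the local trace forms.

For $v\neq v_0$ the matrix $b$ is positive definite, so $J_v$ is Euclidean. At $v_0$ we change to the basis $(1,0)$, $(0,1/\sqrt2)$, $(0,i/\sqrt2)$ of $E_{v_0}=\R\times\C$, in which $b=\operatorname{diag}(1,1,-1)$. The block diagonal elements of $J_{v_0}$, with blocks of sizes $1$ and $2$, form the orthogonal sum $\R\oplus\C\oplus V$. Here $\C$ and $V$ consist respectively of the lower blocks
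\[\begin{pmatrix}\alpha&-\beta\\ \beta&\alpha\end{pmatrix}\quad(\alpha,\beta\in\R),\qquad z=\begin{pmatrix}\sigma&\zeta\\ \zeta&-\sigma\end{pmatrix}\quad(\sigma\in\R,\ \zeta\in\oct_{v_0},\ \overline\zeta=-\zeta).\]
Put $\langle z,z\rangle=\sigma^2-|\zeta|^2$. This form has signature $(1,7)$, and $(z,z')=2\langle z,z'\rangle$. For $x\in\C$ and $z\in V$ we have $z^2=\langle z,z\rangle$ and $xz=z\overline x$. Therefore
\begin{equation}\label{eq:inverse}
\mathrm{N}(\tau,\,x+z)=\tau\,(|x|^2-\langle z,z\rangle),\qquad(\tau,\,x+z)^{-1}=\Big(\frac1\tau,\ \frac{\overline x-z}{|x|^2-\langle z,z\rangle}\Big).
\end{equation}
These identities remain valid when $\tau$ and $z$ are complexified. Our model of hyperbolic space is
\[\hyp^7=\{z\in V:\langle z,z\rangle=1,\ \sigma>0\},\qquad\cosh d(z,z')=\langle z,z'\rangle.\]
For $z\in\hyp^7$, the lower block of $bz$ is positive definite.

\begin{defi}
Let $\cR$ be the set of $T\in J$ such that $bT$ has rank one and is positive semi-definite at every real place. For $\xi\in E$, put $\cR_\xi=\{T\in\cR:\pr T=\xi\}$.
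\end{defi}

\begin{lemma}\label{lem:rankone}
Let $T\in\cR_\xi$. Then $\xi\neq0$, and the orthogonal projection of $T$ to $V$ equals $|\xi_0|\,z_T$ for a point $z_T\in\hyp^7$.
\end{lemma}

\begin{proof}
Suppose that $\xi=0$. At $v_0$ the upper left entry of $bT$ is $\xi_{w_1}=0$. By positivity the first row and column vanish, so $T\in V$. It follows that $x\circ T=\operatorname{Re}(x_0)\,T$ for every $x\in E$. As $T$ is non-zero and $F$-rational, $\operatorname{Re}(x_0)$ lies in $F$. Then so does $x_{w_1}=\tr_{E/F}(x)-2\operatorname{Re}(x_0)$, which is false for $x\notin F$.

Now let $z$ be the projection of $T$ to $V$. The lower block of $T$ is $\xi_0+z$. Its determinant vanishes since $T$ has rank one, so $\langle z,z\rangle=|\xi_0|^2>0$. The lower block of $bT$ has trace $2\sigma$, whence $\sigma\geq0$.
\end{proof}

\subsection{The trialitarian group}

Let $\bG$ be the algebraic $F$-group of automorphisms of $J$ that fix $E$ pointwise. It is simply connected of type $\mathrm{D}_4$. Over an algebraic closure, $E^\perp$ is the sum of its three $8$-dimensional representations, and the Galois group permutes them as it permutes the embeddings of $E$ \cite[\S\S36, 38]{KMRT}. The group $\bG(F_v)$ is compact for real $v\neq v_0$. The group $\bG(F_{v_0})$ is the spin group of $V$, and it acts on $\hyp^7$. We have $z_{gT}=gz_T$ for $g\in\bG(F)$.

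A proper parabolic subgroup of $\mathrm{Spin}(7,1)$ corresponds to one extremal node of the Dynkin diagram, and the Galois group of $F$ fixes no extremal node. So $\bG$ is anisotropic and its arithmetic subgroups are cocompact.

\begin{defi}
A hyperbolic $7$-manifold is \emph{of type $E/F$} if it is commensurable with the quotient of $\hyp^7$ by an arithmetic subgroup of $\bG(F)$.
\end{defi}

\begin{lemma}\label{lem:nocartan}
If a trialitarian $F$-group is isomorphic to $\mathrm{Spin}(7,1)$ at $v_0$, then none of its $F$-automorphisms is a Cartan involution at $v_0$.
\end{lemma}

\begin{proof}
A Cartan involution of $\mathrm{Spin}(7,1)$ acts on the three extremal nodes as a transposition. An $F$-automorphism commutes with the Galois action on these nodes, which is transitive. No transposition commutes with a transitive subgroup of $S_3$.
\end{proof}

Recall that the Allen invariant of a trialitarian group is the Tits algebra, over the cubic field, of an $8$-dimensional representation. It is trivial exactly when the Tits class of the group is trivial \cite[\S44]{KMRT}.

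\begin{prop}\label{prop:allen}
A trialitarian hyperbolic $7$-manifold has trivial Allen invariant if and only if it is of type $E/F$ for some $E/F$ as above.
\end{prop}

\begin{proof}
The representation $E^\perp\otimes_FE$ has an $8$-dimensional summand, so $\bG$ has trivial Allen invariant.

Conversely, let the simply connected $F$-group $\bG'$ define a trialitarian manifold. The compact form of $\mathrm{D}_4$ is inner and $\mathrm{Spin}(7,1)$ is outer, so the cubic field $E$ of $\bG'$ has exactly one complex place. Thus $\bG'$ is the twist of $\bG$ by a class $\kappa\in H^1(F,\bG^{\mathrm{ad}})$. If the Tits class of $\bG'$ is trivial, then $\kappa$ lifts to $H^1(F,\bG)$, and it is trivial at the finite places by Kneser's theorem. At a real place the two groups are isomorphic, and every real automorphism of the diagram lifts to a real automorphism of $\mathrm{Spin}(8)$, respectively $\mathrm{Spin}(7,1)$. So $\kappa$ is trivial there as well. The Hasse principle for adjoint groups \cite[Theorem 6.22]{PlR94} gives $\kappa=1$.
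\end{proof}

\subsection{\texorpdfstring{$\mathbf{E}_7$}{E7} and the tube domain}

Let $\bH$ be the simply connected $F$-group of type $\mathrm{E}_7$ attached to $J$ (see \cite[\S3]{KS15}). The map $X\mapsto bX$ identifies it with the group attached to the algebra of Hermitian matrices over $\oct$. The group $\bH(F\otimes\R)$ acts on the tube domain
\[\cD=\prod_{v\mid\infty}(J_v+i\Omega_v)\]
with a holomorphic automorphy factor $j(g,Z)$. We use the following elements and subgroups.
\begin{itemize}
\item The translations $Z\mapsto Z+B$ for $B\in J$, on which $j=1$.
\item The group $\bM$ of linear automorphisms of $J$ preserving $\mathrm{N}$, on which $j=1$. It is simply connected of type $\mathrm{E}_6$ and contains $\bG$.
\item The inversion $\iota:Z\mapsto-Z^{-1}$, with $j(\iota,Z)=\pm\prod_v\mathrm{N}(Z_v)$.
\item The Siegel parabolic subgroup $\mathbf{P}$, which acts by affine maps. On it $j$ is given by an algebraic character.
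\end{itemize}
Together with $\iota$, the translations by $J_0$ generate a copy of $\Sp_6(F)$, and the translations by $E$ generate a copy of $\SL_2(E)$. The latter commutes with $\bG(F)$.

\section{The theta kernel}\label{sec:kernel}

\subsection{Singular modular forms of weight \texorpdfstring{$4$}{4}}

For $\gamma\in\bH(F)$ put $(\Psi|\gamma)(Z)=j(\gamma,Z)^{-4}\Psi(\gamma Z)$. A \emph{modular form of weight $4$} is a holomorphic function on $\cD$ fixed by a congruence subgroup. By strong approximation, these forms make up a representation of $\bH(\A_f)$.

\begin{thm}\label{thm:kim}
(\cite{Kim93} for $F=\Q$, \cite{HS20} in general) There is a non-zero space $\cK$ of modular forms of weight $4$, stable under $\bH(F)$, with the following properties.
\begin{enumerate}
\item[(1)] Every $\Psi\in\cK$ has an absolutely convergent expansion
\[\Psi(Z)=a_\Psi(0)+\sum_{T\in\cR}a_\Psi(T)\,\ee((T,Z)),\]
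whose coefficients are supported on a lattice of $J$.
\item[(2)] The representation $\cK$ of $\bH(\A_f)$ is irreducible and spherical at every place. The map $\Psi\mapsto(g\mapsto a_{g\Psi}(0))$ embeds it in the space of smooth functions $\Phi$ such that $\Phi(pg)=|j(p)|^{-4}\Phi(g)$ for $p\in\mathbf{P}(\A_f)$.
\end{enumerate}
\end{thm}

In the language of \cite{HS20}, the space $\cK$ consists of those residues at $s=5$ of the Siegel Eisenstein series on $\bH$ which are lowest weight vectors at infinity. These residues realize the minimal representation (see also \cite{GS20}). Property (1) says that this representation has rank one in the sense of \cite[\S9]{KS15}. Property (2) is used only in \S\ref{sec:converse}.

\subsection{Restriction to the dual pair}

Let $\cX=(\hyp^2)^{n-2}\times\hyp^3$ be the symmetric space of $\SL_2(E\otimes\R)$. We write its points as $p=(x,y)$, with $x\in E\otimes\R$ and $y=(y_w)_{w\mid\infty}$ a tuple of positive numbers. For real $w$, put $\tau_w=x_w+iy_w$. An element $\gamma\in\SL_2(E)$ with lower row $(c,d)$ acts on functions on $\cX$ by
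\[(f|\gamma)(p)=\prod_{w\text{ real}}\Big(\frac{c_w\tau_w+d_w}{|c_w\tau_w+d_w|}\Big)^{-4}f(\gamma p).\]
Let $e_w\in E\otimes\R$ be the idempotent of a real place $w$. For $p\in\cX$ and $z\in\hyp^7$, put
\[Z(p,z)=x+i\Big(y_0z+\sum_{w\text{ real}}y_we_w\Big)\in\cD,\qquad\rho(y)=y_0^4\prod_{w\text{ real}}y_w^2.\]
Note that all of $x$, including $x_0$, is regarded here as an element of the real space $J\otimes\R$.

\begin{defi}
The \emph{theta kernel} of $\Psi\in\cK$ is the function $\theta_\Psi(p,z)=\rho(y)\,\Psi(Z(p,z))$ on $\cX\times\hyp^7$.
\end{defi}

By Lemma \ref{lem:rankone}, it has the expansion $\theta_\Psi=a_\Psi(0)\rho(y)+\sum_{T\in\cR}a_\Psi(T)k_T$, where for $T\in\cR_\xi$
\begin{equation}\label{eq:kT}
k_T(p,z)=\rho(y)\,\ee(\tr_{E/\Q}(\xi x))\exp\Big(-2\pi\sum_{w\text{ real}}\xi_wy_w-4\pi|\xi_0|y_0\cosh d(z,z_T)\Big).
\end{equation}
This series can be differentiated term by term. In the region where all $y_w\geq1$ and $z$ is bounded, $\theta_\Psi$ and its derivatives grow at most polynomially in $y$. We write $\Delta_3$ and $\Delta_7$ for the Laplacians of $\hyp^3$ and $\hyp^7$.

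\begin{prop}\label{prop:kernel}
The kernel has the following properties.
\begin{enumerate}
\item[(1)] $\theta_\Psi(p,gz)=\theta_{\Psi|g}(p,z)$ for $g\in\bG(F)$.
\item[(2)] $\theta_\Psi(\cdot,z)|\gamma=\theta_{\Psi|\gamma}(\cdot,z)$ for $\gamma\in\SL_2(E)$.
\item[(3)] $y_w^{-2}\theta_\Psi$ is holomorphic in $\tau_w$ for every real $w$.
\item[(4)] $\Delta_3\theta_\Psi=(\Delta_7+8)\theta_\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from $Z(p,gz)=gZ(p,z)$, and (3) is clear from the definition.

It suffices to check (2) for translations, where it is obvious, and for $\iota$. On $\cX$ the inversion acts by $\tau_w\mapsto-1/\tau_w$ and $(x_0,y_0)\mapsto(-\overline{x_0},y_0)/D$, where $D=|x_0|^2+y_0^2$. Since $\langle iy_0z,iy_0z\rangle=-y_0^2$, formula \eqref{eq:inverse} gives
\[-Z(p,z)^{-1}=Z(\iota p,z),\qquad j(\iota,Z(p,z))=\pm D\prod_{w\text{ real}}\tau_w.\]
Moreover $\iota$ multiplies $\rho$ by $D^{-4}\prod_w|\tau_w|^{-4}$. This proves (2).

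We check (4) on each term. For the constant term, $\Delta_3y_0^4=8y_0^4$. For $k_T$, put $a=4\pi|\xi_0|y_0$ and $u=\cosh d(z,z_T)$. From $\Delta_7u=7u$ and $|\nabla u|^2=u^2-1$ we get
\[\Delta_7k_T=\big(a^2(u^2-1)-7au\big)k_T.\]
On the other side, $\Delta_3=y_0^2\Delta_{x_0}+y_0^2\partial_{y_0}^2-y_0\partial_{y_0}$. These three operators multiply $k_T$ by $-a^2$, by $12-8au+a^2u^2$ and by $au-4$ respectively. The sum is $a^2(u^2-1)-7au+8$.
\end{proof}

\section{Distinguished eigenfunctions}\label{sec:distinction}

\subsection{Fourier coefficients of theta lifts}

\begin{defi}\label{def:cusp}
Let $\Gamma'\subseteq\SL_2(E)$ be a congruence subgroup. The space $\mathrm{S}_t(\Gamma')$ consists of the smooth functions $f$ on $\cX$ such that:
\begin{itemize}
\item $f|\gamma=f$ for all $\gamma\in\Gamma'$;
\item $y_w^{-2}f$ is holomorphic in $\tau_w$ for all real $w$, and $\Delta_3f=-(1+t^2)f$;
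\item $f$ has moderate growth and zero constant term at every cusp.
\end{itemize}
\end{defi}

As usual, such functions and their derivatives decay rapidly in the cusps.

Let $\Psi\in\cK$ be fixed by a torsion-free arithmetic subgroup $\Gamma\subseteq\bG(F)$ and by $\Gamma'$. For an eigenfunction $\phi$ on $\Gamma\backslash\hyp^7$, define its theta lift and, for $\xi\in E^\times$, its period by
\[\Theta_\Psi(\phi)(p)=\int_{\Gamma\backslash\hyp^7}\theta_\Psi(p,z)\phi(z)\,dz,\qquad\mathcal{P}_{\Psi,\xi}(\phi)=\sum_{T\in\Gamma\backslash\cR_\xi}a_\Psi(T)\phi(z_T).\]
The last sum is finite. Indeed, choose representatives $T$ for which $z_T$ lies in a fixed compact set. By \eqref{eq:kT}, their pairings with a fixed point of $\prod_v\Omega_v$ are bounded. They lie in the closure of this self-dual cone, so they form a bounded set. Finally, $a_\Psi$ is supported on a lattice.

\begin{prop}\label{prop:lift}
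If $\phi$ has eigenvalue $9+t^2>0$, then $\Theta_\Psi(\phi)\in\mathrm{S}_t(\Gamma')$. If moreover $\mathcal{P}_{\Psi,\xi}(\phi)\neq0$ for some $\xi$, then $\Theta_\Psi(\phi)\neq0$.
\end{prop}

\begin{proof}
The first two conditions of Definition \ref{def:cusp} follow from Proposition \ref{prop:kernel} and the self-adjointness of $\Delta_7$. For $\gamma\in\SL_2(E)$, the form $\Psi|\gamma$ lies in $\cK$ and is still fixed by $\Gamma$. Hence $\Theta_\Psi(\phi)|\gamma=\Theta_{\Psi|\gamma}(\phi)$ has moderate growth. The set $\cR_0$ is empty by Lemma \ref{lem:rankone}, so the constant term of this function is $a_{\Psi|\gamma}(0)\rho(y)\int\phi=0$.

Let $\omega_t$ be the spherical function on $\hyp^7$ of eigenvalue $9+t^2$, with $\omega_t(0)=1$. Averaging $\phi$ over spheres gives, for $a>0$,
\[\int_{\hyp^7}e^{-a\cosh d(z,z')}\phi(z)\,dz=m_t(a)\phi(z'),\qquad m_t(a)=\operatorname{vol}(S^6)\int_0^\infty e^{-a\cosh r}\omega_t(r)\sinh^6r\,dr.\]
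As $a\to\infty$ the measure $e^{-a\cosh r}\sinh^6r\,dr$ concentrates at $r=0$. Since $\omega_t$ is bounded and continuous, $m_t(a)\neq0$ for large $a$.

The group $\Gamma$ acts freely on $\hyp^7$, and therefore on $\cR_\xi$. Unfolding \eqref{eq:kT}, we find that the coefficient of $\ee(\tr_{E/\Q}(\xi x))$ in $\Theta_\Psi(\phi)$ is
\[\mathcal{P}_{\Psi,\xi}(\phi)\,\rho(y)\exp\Big(-2\pi\sum_{w\text{ real}}\xi_wy_w\Big)\,m_t(4\pi|\xi_0|y_0).\]
This gives the second assertion.
\end{proof}

\subsection{A period with positive coefficients}

The period must survive the projection from $\Gamma\backslash\hyp^7$ to a given manifold $Y$. We ensure this by ruling out any cancellation among its coefficients.

\begin{lemma}\label{lem:positive}
There are $\Psi\in\cK$ and $\xi\in E^\times$ such that the restriction of $a_\Psi$ to $\cR_\xi$ is non-zero and takes values in $\{0,1\}$.
\end{lemma}

\begin{proof}
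A non-zero form of weight $4$ is not constant. So there are $\Psi'\in\cK$ and $T'\in\cR$ with $a_{\Psi'}(T')=1$. Put $\xi=\pr T'$. Taking the inverse of the adjoint for the trace form is an $F$-automorphism of $\bM$. Hence there is a compact open subgroup $K=\prod_vK_v$ of $\bM(\A_f)$ such that $a_{\Psi'}$ is invariant under $\bM(F)\cap K$.

We first find an $\cO_F$-lattice $\Lambda\subseteq J$ such that
\begin{equation}\label{eq:genus}
\cR_\xi\cap(T'+\Lambda)\subseteq KT'.
\end{equation}
The elements of rank one form the $\bM$-orbit of a highest weight vector. So $K_vT'$ is open among the rank one elements of $J_v$, for every finite $v$. Fix a lattice $\Lambda^0\subseteq J$. For $v$ outside a finite set $\Sigma$, the Iwasawa decomposition shows that $K_vT'$ is the set of all primitive rank one vectors of $\Lambda^0_v$. Every $T\in\cR_\xi$ satisfies $(T,\xi^{-1})=3$. After enlarging $\Sigma$, any such $T$ which lies in $\Lambda^0_v$ is therefore primitive, for $v\notin\Sigma$. We obtain \eqref{eq:genus} by taking $\Lambda_v=\Lambda_v^0$ for $v\notin\Sigma$, and $\Lambda_v$ small for $v\in\Sigma$.

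Next we show that $a_{\Psi'}(T)=1$ whenever $T\in\cR$ and $T=kT'$ with $k\in K$. The group $\bM(F)$ is transitive on $\cR$ \cite[\S4]{KS15}, so $T=mT'$ for some $m\in\bM(F)$. Then $m^{-1}k\in\bM'(\A_f)$, where $\bM'$ is the stabilizer of $T'$. This stabilizer is the semidirect product of a vector group of dimension $16$ and a simply connected group of type $\mathrm{D}_5$, whose real forms are $\mathrm{Spin}(9,1)$. It therefore satisfies strong approximation, and we can write $m^{-1}k=\gamma k'$ with $\gamma\in\bM'(F)$ and $k'\in K$. The element $m\gamma$ lies in $\bM(F)\cap K$ and sends $T'$ to $T$. So $a_{\Psi'}(T)=1$.

Let $\Psi$ be the part of the Fourier series of $\Psi'$ indexed by $T'+\Lambda$. By orthogonality of characters, it is a finite linear combination of translates $\Psi'(Z+B)$ with $B\in J$. Thus $\Psi\in\cK$, and it has the required coefficients.
\end{proof}

\begin{thm}\label{thm:distinction}
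(Theorem \ref{thm:C} in \S\ref{sec:intro}) Let $Y$ be of type $E/F$. There are points $x_1,\dots,x_h\in Y$, not necessarily distinct, with $h\geq1$, and a congruence subgroup $\Gamma'$, such that $\sum_i\phi(x_i)=0$ for every eigenfunction $\phi$ of eigenvalue $9+t^2>0$ with $\mathrm{S}_t(\Gamma')=0$.
\end{thm}

\begin{proof}
Take $\Psi$ and $\xi$ from Lemma \ref{lem:positive}, and let $\Gamma'$ fix $\Psi$. Choose a torsion-free arithmetic subgroup $\Gamma\subseteq\bG(F)$ which fixes $\Psi$ and is such that $\Gamma\backslash\hyp^7$ covers $Y$. Let the $x_i$ be the images in $Y$ of the points $z_T$, where $T$ runs over the classes in $\Gamma\backslash\cR_\xi$ with $a_\Psi(T)=1$. Now apply Proposition \ref{prop:lift} to the pullback of $\phi$.
\end{proof}

\section{Lower bounds for sup norms}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:B}}

We need the following count, which is proved in \S\ref{sec:count}.

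\begin{prop}\label{prop:count}
Fix $\Gamma'$ and $Q\geq1$. For large $R$, we have $\sum_{|t-R|\leq Q}\dim\mathrm{S}_t(\Gamma')\ll R^2$.
\end{prop}

\begin{thm}\label{thm:main}
(Theorem \ref{thm:B} in \S\ref{sec:intro}) Let $Y$ and $x_1,\dots,x_h$ be as in Theorem \ref{thm:distinction}. There are $c,Q>0$ such that, for every large $R$, some eigenfunction $\phi$ of frequency $\lambda\in[R,R+Q]$ satisfies $\max_i|\phi(x_i)|\geq c\lambda^2\|\phi\|_2$.
\end{thm}

\begin{proof}
Let $(\phi_j)$ be a real orthonormal basis of eigenfunctions on $Y$, with frequencies $\lambda_j$. Put $\mu(\phi)=\sum_i\phi(x_i)$. By \cite{Hor68}, for fixed $x,x'\in Y$,
\[\sum_{\lambda_j\leq R}\phi_j(x)\phi_j(x')=\begin{cases}c_7R^7+O(R^6)&\text{if }x=x',\\ O(R^6)&\text{if }x\neq x',\end{cases}\]
with $c_7>0$. It follows that $\sum_{\lambda_j\leq R}\mu(\phi_j)^2=c'R^7+O(R^6)$ with $c'>0$. So we can fix $Q\geq1$ such that, for all large $R$,
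\[\sum_{R<\lambda_j\leq R+Q}\mu(\phi_j)^2\geq R^6.\]
For a frequency $\lambda$ in this range, $t=(\lambda^2-9)^{1/2}$ satisfies $|t-R|\leq Q$. By Theorem \ref{thm:distinction} and Proposition \ref{prop:count}, only $O(R^2)$ distinct frequencies contribute to the sum. One of them, say $\lambda$, therefore satisfies
\[A:=\sum_{\lambda_j=\lambda}\mu(\phi_j)^2\gg R^4.\]
The eigenfunction $\phi=A^{-1/2}\sum_{\lambda_j=\lambda}\mu(\phi_j)\phi_j$ has norm $1$, and $\mu(\phi)=A^{1/2}\gg R^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}\label{sec:count}

As in \cite{BM23}, we integrate a pre-trace inequality over a truncated fundamental domain. We keep track of the decay of the kernel in the cusp, so that no power of $\log R$ is lost.

We may assume that $\Gamma'$ is a principal congruence subgroup whose level is an integer at least $3$. The quotient $\Gamma'\backslash\cX$ is the union of a compact set and finitely many cusps. Move one cusp to infinity, and define the height
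\[H(p)=\Big(y_0^2\prod_{w\text{ real}}y_w\Big)^{1/n}.\]
The cusp is then $\Gamma'_\infty\backslash\{H>H_1\}$, where $\Gamma'_\infty$ is upper triangular with units on the diagonal, and $H_1$ is a constant that we may take as large as we wish. It has a fundamental domain in which $x$ runs over a fixed torus $(E\otimes\R)/\mathfrak{b}$, with $\mathfrak{b}$ a lattice in $E$, and $y_w\asymp H$ for all $w$. The part $U\leq H\leq2U$ has volume $O(U^{-n})$.

Let $f_1,\dots,f_m$ be orthonormal, with $f_i\in\mathrm{S}_{t_i}(\Gamma')$ and $|t_i-R|\leq Q$. We must show that $m\ll R^2$.

\medskip\noindent\emph{Step 1: truncation.}
Each $f_i$ is a section of a Hermitian line bundle with an invariant connection. It is an eigensection of $\nabla^*\nabla$ with eigenvalue $t_i^2+O(1)$, so $\|\nabla f_i\|_2\ll R$. In the cusp we have $H\,|\nabla_xf_i|\ll|\nabla f_i|+|f_i|$, where $\nabla_x$ is the Euclidean gradient in $x$. The function $f_i$ has mean zero on each torus, so the Poincar\'e inequality gives
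\[\int_{H>U}|f_i|^2\ll\int_{H>U}|\nabla_xf_i|^2\ll U^{-2}R^2.\]
Let $\cX_R$ be obtained from $\Gamma'\backslash\cX$ by removing the region $H>CR$ from each cusp. If the constant $C$ is large enough, then
\begin{equation}\label{eq:trunc}
m\leq2\int_{\cX_R}\sum_i|f_i|^2.
\end{equation}

\medskip\noindent\emph{Step 2: the pre-trace inequality.}
For an even function $g\in C_c^\infty(\R)$, the radial kernel $-g'(r)/(2\pi\sinh r)$ on $\hyp^3$ acts on functions of eigenvalue $1+t^2$ by the scalar $\widehat g(t)=\int g(r)e^{itr}dr$. Fix a non-zero, even, smooth function $\beta\geq0$ supported in $[-1/Q,1/Q]$. Let $k_0$ be the kernel attached to $g(r)=\beta(r)\cos Rr$. For large $R$ we have $\widehat g(t_i)\gg1$.

The kernel $k_0*k_0$ is attached to $g*g$. This function is even, and its first two derivatives are $O(R)$ and $O(R^2)$. Hence
\[|k_0*k_0(r)|\ll R^2(1+Rr)^{-1}.\]
At each real place $w$, fix a smooth, compactly supported, self-adjoint point-pair invariant $k_w$ of weight $4$ which reproduces the functions $f$ with $y_w^{-2}f$ holomorphic. It exists by the mean value property. Bessel's inequality for the $\Gamma'$-average of $k_0\otimes\bigotimes_wk_w$ gives
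\begin{equation}\label{eq:pretrace}
\sum_i|f_i(p)|^2\ll R^2\sum_{\gamma}\big(1+R\,d_0(p,\gamma p)\big)^{-1}.
\end{equation}
Here $d_0$ is the distance in the factor $\hyp^3$, and $\gamma$ runs over the elements of $\Gamma'$ that move $p$ by a bounded distance in $\cX$.

\medskip\noindent\emph{Step 3: counting.}
On the compact part, the sum in \eqref{eq:pretrace} has $O(1)$ terms. In a cusp, if $H_1$ is large, the elements $\gamma$ lie in $\Gamma'_\infty$, and their diagonal entries belong to a fixed finite set of units. Fix these entries and a number $\delta\ll1$. The condition $d_0(p,\gamma p)\leq\delta$ confines the upper right entry of $\gamma$ to a box, with sides $O(H)$ at the real places and $O(\delta H)$ at $w_0$. This box has volume $O(\delta^2H^n)$.

Cut the box along one real coordinate into $O(1+\delta^2H^n)$ boxes of small volume. The norms of the non-zero elements of a lattice in $E$ are bounded away from zero, so each small box contains at most one admissible entry. Summing over dyadic $\delta\geq1/R$, we bound the sum in \eqref{eq:pretrace} by a constant times
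\[\sum_\delta\frac{1+\delta^2H^n}{R\delta}\ll1+\frac{H^n}{R}.\]
The integral of $H^n$ over $\{H_1<H\leq CR\}$ is $O(\log R)$. So \eqref{eq:trunc} yields $m\ll R^2+R\log R\ll R^2$. \qed

\section{Theta lifts from \texorpdfstring{$\mathbf{PGL}_2$}{PGL2} to the trialitarian group}\label{sec:converse}

\subsection{Restriction to the Siegel half-space}

Let $\cD_0\subseteq\cD$ be the set of points whose real and imaginary parts lie in $J_0\otimes\R$. The map $Z\mapsto bZ$ identifies it with a product of Siegel half-spaces of degree $3$, and $j^4$ restricts to the usual automorphy factor of weight $4$.

Let $\mathrm{M}_4$ be the space of holomorphic modular forms of weight $4$ on $\cD_0$, of all congruence levels. It is an admissible representation of $\Sp_6(\A_f)$. For $f\in\mathrm{M}_4$, let $c(f)$ be the function on $\Sp_6(\A_f)$ whose value at $g$ is the constant Fourier coefficient of $gf$. Let $I_v(s)$ be the representation of $\Sp_6(F_v)$ obtained by normalized induction from the character $|\det|^s$ of the Siegel parabolic subgroup, and put $I_f=\bigotimes'_{v\nmid\infty}I_v(2)$. We use two results of Kudla and Rallis.
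\begin{itemize}
\item For finite $v$, the representation $I_v(2)$ has a unique maximal submodule, the kernel of integration over a maximal compact subgroup. All its vectors are Siegel--Weil sections for the split quadratic space of dimension $8$ \cite{KR92}.
\item Complete $\Phi\in I_f$ by the sections of weight $4$ at the real places. The resulting Eisenstein series is holomorphic at $s=2$, and its value is a theta integral for the norm form of $\oct$ \cite{KR88}. This defines an equivariant map $\Eis:I_f\to\mathrm{M}_4$ with $c\circ\Eis=\mathrm{id}$.
\end{itemize}
The next statement is the form of the Siegel--Weil formula that we need. Its proof is the classical argument with Hecke operators, as in \cite[Kapitel IV]{Fre83}.

\begin{prop}\label{prop:SW}
For every $\Phi\in I_f$, the form $\Eis(\Phi)$ is the restriction to $\cD_0$ of an element of $\cK$.
\end{prop}

\begin{proof}
Let $\mathcal{V}\subseteq\mathrm{M}_4$ be the subrepresentation formed by the restrictions. By Theorem \ref{thm:kim}(2), $c(\mathcal{V})$ is contained in $I_f$, and it contains the restriction of a spherical section of $\bH(\A_f)$. This restriction is a product of positive local sections, each of which generates $I_v(2)$. So $c(\mathcal{V})=I_f$.

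Choose $f\in\mathcal{V}$ with $c(f)=\Phi$, and put $f'=f-\Eis(\Phi)$. Let $v$ be a finite place at which $f$ is spherical, with residue field of order $q$. The spherical Hecke algebra $\mathcal{H}_v$ acts on $\Eis(\Phi)$ by the character $\chi$ of the trivial representation, whose Satake parameter is $\{q^i:|i|\leq3\}$. We claim that $\chi$ does not occur in the finite-dimensional module $\mathcal{H}_vf'$. Granting this, some $\eta\in\mathcal{H}_v$ satisfies $\chi(\eta)=1$ and $\eta f'=0$. Then $\Eis(\Phi)=\eta f$ lies in $\mathcal{V}$.

Suppose that the claim fails, so that there is a non-zero $\chi$-eigenform $f''$ with $c(f'')=0$. Applying Siegel's operator repeatedly to the translates of $f''$, we reach a non-zero cusp form of weight $4$ and of some degree $m\in\{1,2,3\}$. By the commutation relation between Siegel's operator and the Hecke operators, the parameter of $\chi$ is the union of two parts. One is the parameter of a cuspidal representation of $\Sp_{2m}$. The other consists of numbers of absolute value $q^{\pm(4-i)}$ with $m<i\leq3$. So $q^3$ belongs to the cuspidal part. The parameters of a unitary spherical representation of $\Sp_{2m}(F_v)$ have absolute value at most $q^m$. Hence $m=3$, and the cuspidal representation is trivial at $v$. This contradicts strong approximation.
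\end{proof}

\subsection{The twisted triple product integral}

Let $T_1\in J_0$ be the endomorphism $u\mapsto\tr_{E/F}(u)$ of $E$. It belongs to $\cR_1$. Put $z_1=z_{T_1}$. This point has real entries, so $Z(p,z_1)\in\cD_0$ for all $p\in\cX$.

\begin{prop}\label{prop:triple}
Let $\pi$ be as in Theorem \ref{thm:D}. There are $\Phi\in I_f$, a congruence subgroup $\Gamma'$ fixing $\Eis(\Phi)$, and $f\in\mathrm{S}_t(\Gamma')$ such that
\[\int_{\Gamma'\backslash\cX}\rho(y)\,\Eis(\Phi)(Z(p,z_1))\,\overline{f(p)}\,dp\neq0.\]
\end{prop}

\begin{proof}
Let $\bU\subseteq\mathbf{GSp}_6$ be the subgroup of $\operatorname{Res}_{E/F}\mathbf{GL}_2$ of matrices with determinant in $F$, and let $\mathbf{N}^0$ be its subgroup of upper unipotent matrices whose entry has trace zero. The open orbit of $\bU$ on the Lagrangian subspaces is represented by an element $\gamma_1\in\Sp_6(F)$ whose local automorphy factors are $(T_1,Z)$. Let $\mathcal{E}(g,s)$ be the Siegel Eisenstein series on $\mathbf{PGSp}_6$ attached to a section $\otimes_v\Phi_v$. Let $\varphi\in\pi$ have Whittaker function $\prod_vW_v$. Extending work of Garrett \cite{Gar87}, Piatetski-Shapiro and Rallis \cite[\S\S2--3]{PSR87} prove that
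\begin{equation}\label{eq:PSR}
\int_{\A^\times\bU(F)\backslash\bU(\A)}\mathcal{E}(g,s)\overline{\varphi(g)}\,dg=\frac{\mathrm{L}^\Sigma\big(\frac{s+1}2,\pi,\mathrm{As}\big)}{\zeta_F^\Sigma(s+2)\,\zeta_F^\Sigma(2s+2)}\prod_{v\in\Sigma}\mathcal{Z}_v(s).
\end{equation}
Here $\mathrm{As}$ is the Asai cube representation, of dimension $8$. The finite set $\Sigma$ contains the real places and all places where the data are ramified, and
\[\mathcal{Z}_v(s)=\int_{F_v^\times\mathbf{N}^0(F_v)\backslash\bU(F_v)}\Phi_v(\gamma_1g,s)\overline{W_v(g)}\,dg.\]
They also show that at a finite place the data can be chosen so that $\mathcal{Z}_v=1$. We make this choice and evaluate \eqref{eq:PSR} at $s=2$.

By \cite{BB11}, the Satake parameters of the L-function at $v$ have absolute value at most $q_v^{21/64}$. Since $21/64<1/2$, its Euler product converges absolutely at $3/2$, and the quotient in \eqref{eq:PSR} is non-zero.

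At a real place $v$, let $\Phi_v$ be the section of weight $4$, taken at the base point $Z(p,z_1)$ with $x=0$ and all $y_w=1$. Let $W_v$ be the product over $w\mid v$ of the functions $y_w^2\ee(\tau_w)$ for $w$ real, and $y_0K_{it}(4\pi y_0)\ee(2\operatorname{Re}x_0)$ for $w=w_0$. It is supported on matrices of positive determinant. The integral $\mathcal{Z}_v(s)$ converges absolutely for $\operatorname{Re}s\geq2$. In Iwasawa coordinates, $\Phi_v(\gamma_1g,2)$ is the $v$-part of $\rho(y)$ times $(u+iB)^{-4}$, where $u=\tr_{E_v/\R}(x)$ and $B=\sum_{w\mid v}[E_w:\R]\,y_w$. We integrate over $u$ using
\[\int_\R(u+iB)^{-4}\ee(-u)\,du=\tfrac16(2\pi)^4e^{-2\pi B}.\]
Up to a positive constant, $\mathcal{Z}_v(2)$ is then a product over $w\mid v$. A real place contributes $\int_0^\infty y^2e^{-4\pi y}dy>0$. The complex place contributes
\[\int_0^\infty y^2e^{-4\pi y}K_{it}(4\pi y)\,dy=\frac{\sqrt\pi}{(8\pi)^3}\cdot\frac{\Gamma(3+it)\,\Gamma(3-it)}{\Gamma(7/2)}\neq0.\]

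So the left side of \eqref{eq:PSR} is non-zero at $s=2$. It follows that the integral of $\mathcal{E}(gg_0,2)\overline{\varphi(gg_0)}$ over $g\in\SL_2(E)\backslash\SL_2(\A_E)$ is non-zero for some $g_0\in\bU(\A)$. Since $F^\times$ has elements of all signatures, we can take $g_0\in\bU(\A_f)$. Let $\Phi$ and $f$ be the restrictions of the $g_0$-translates of the finite section and of $\varphi$. By strong approximation for $\SL_2$, this integral is a non-zero multiple of the one in the statement.
\end{proof}

\begin{thm}\label{thm:converse}
(Theorem \ref{thm:D} in \S\ref{sec:intro}) For $\pi$ as above, there are a torsion-free congruence subgroup $\Gamma\subseteq\bG(F)$ and a non-zero eigenfunction on $\Gamma\backslash\hyp^7$ of eigenvalue $9+t^2$.
\end{thm}

\begin{proof}
Take $\Phi$ and $f$ from Proposition \ref{prop:triple}. By Proposition \ref{prop:SW}, some $\Psi\in\cK$ restricts to $\Eis(\Phi)$. Shrink $\Gamma'$ so that it fixes $\Psi$, and choose $\Gamma$ fixing $\Psi$. Since $f$ decays rapidly, the integral
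\[\phi(z)=\int_{\Gamma'\backslash\cX}\theta_\Psi(p,z)\overline{f(p)}\,dp\]
defines a smooth function on $\Gamma\backslash\hyp^7$. Proposition \ref{prop:kernel}(4) and integration by parts give $\Delta_7\phi=-(9+t^2)\phi$. Finally, $\phi(z_1)\neq0$ by Proposition \ref{prop:triple}.
\end{proof}

\end{document}
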